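\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\renewcommand\l{\mathfrak l}
\newcommand\m{\mathfrak m}
\renewcommand\k{\mathfrak k}
\newcommand\p{\mathfrak p}
\newcommand\dlie{\mathfrak d}
\newcommand\ulie{\mathfrak u}
\renewcommand\t{\mathsf t}
\newcommand\dd{\mathsf d}
\newcommand\G{\mathcal G}
\newcommand\I{\mathcal I}
\renewcommand\L{\mathcal L}
\newcommand\M{\mathcal M}
\renewcommand\O{\mathcal O}
\newcommand\V{\mathcal V}
\newcommand\UU{\mathsf U}
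\newcommand\EE{\mathbb E}
\newcommand\KK{\mathbb K}
\newcommand\CC{\mathbb C}
\newcommand\lb{[\![}
\newcommand\rb{]\!]}
\newcommand\Cycl{\mathop{\circlearrowleft}\limits}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}
\title{Dynamical $r$-matrices without a reductive decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the formal dynamical $\ell$-matrices of an arbitrary Lie quasi-bialgebra, over an arbitrary subalgebra $\l$ and at an arbitrary point of $\l^*$. The moduli space is the product of an affine variety of lagrangian subalgebras of the double with a pro-unipotent group which depends neither on the cobracket nor on the associator. This removes the reductive hypothesis from the classification of Etingof--Schiffmann, Parmentier--Pujol and Pujol. When $\l$ is abelian, every point of the variety comes from a convergent solution. In general this is false: for a family of two-step nilpotent subalgebras of $\mathfrak{sl}_9$, convergence is governed by Brjuno's condition.
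\end{abstract}
\maketitle

\section{Introduction}
Felder's classical dynamical Yang--Baxter equation~\cite{F} is attached to an inclusion $i\colon\l\to\g$ of Lie algebras. Etingof and Varchenko~\cite{EV} interpreted its equivariant solutions as Poisson structures on a trivial groupoid. In the general form reached in~\cite{LP,PP}, one fixes a Lie quasi-bialgebra $\G=(\g,[\,,\,],\varpi,\varphi)$ and looks for maps $l$ from $\l^*$ to $\wedge^2\g$ such that
\begin{gather}
\Cycl_{(\xi,\eta,\zeta)}\la\zeta,\,d_pl(i^*\xi)\eta-[l_p\xi,l_p\eta]-\varpi_{l_p\xi}\eta\ra
=\la\xi\otimes\eta\otimes\zeta,\varphi\ra,\tag{A}\label{A}\\
d_pl(\ad_z^*p)+\varpi_z+\ad_zl_p+l_p\ad_z^*=0\tag{B}\label{B}
\end{gather}
for $\xi,\eta,\zeta\in\g^*$ and $z\in\l$. These are the \emph{dynamical $\ell$-matrices}, or \emph{$r$-matrices} if $\varpi=0$.

Suppose that $\g=\l\oplus\m$ with $[\l,\m]\subset\m$. Etingof and Schiffmann~\cite{ES} embedded the moduli space of formal $r$-matrices at $0$ in an affine variety, and proved surjectivity under a condition on the associator. Parmentier and Pujol~\cite{PP} extended this to Lie quasi-bialgebras compatible with the decomposition, and found an explicit analytic solution $l^{can}$ in each class. Pujol~\cite{P} then removed the compatibility conditions, keeping the decomposition and the base point $0$.

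Much less is known when $\l$ has no invariant complement. A two-dimensional example of Xu (\cite{X}, see \cite[Remark~2]{ES}) has an infinite dimensional moduli space. For abelian $\l$, Etingof and Nikshych~\cite{EN} described the completely degenerate triangular solutions by means of the normalizer of $\l$. We know of no general classification.

The purpose of this paper is to give one, for every $\G$, every $\l$ and every base point $q\in\l^*$. A solution determines a lagrangian subalgebra of the double of $\G$ (see~\cite{Lu,LX,KS,PP}). This gives a map from the formal moduli space $\M_q$ to an affine variety $\L_q$. We prove (Theorem~\ref{th:main}) that its image $\V_q$ is Zariski closed, and that its non-empty fibres are the orbits of a \emph{free} action of a pro-unipotent group $P_q$ depending only on $(\g,\l,q)$. Thus
\[
\M_q\simeq\V_q\times P_q,\qquad\text{and}\qquad
\operatorname{Lie}P_0=\prod_{n\ge2}\ker\Bigl(H^1(\l,S^n\l)\to H^1(\l,S^{n-1}\l\otimes\g)\Bigr).
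\]
The equations of $\V_q$ come from an explicit analytic model which generalizes $l^{can}$ (Theorem~\ref{th:model}). The underlying uniqueness statement (Theorem~\ref{th:unique}) also holds in the analytic and smooth categories. In the reductive case it upgrades the formal gauge equivalence of~\cite{PP,P} to an analytic or smooth one.

One would then like to extend the remaining assertion of~\cite{PP,P}: that every point of $\V_q$ comes from a convergent solution. We prove this for abelian $\l$ (Theorem~\ref{th:abelian}) and disprove it in general (Theorem~\ref{th:brjuno}). The counterexample is a family of six-dimensional subalgebras $\l_\lambda\subset\mathfrak{sl}_9$, with $\varpi=0$ and $\varphi=0$, for which solving the equations amounts to linearizing $u\mapsto\lambda u+u^2$. It also shows that the order of the equations defining $\V_q$ cannot be bounded in terms of $\dim\g$. We do not characterize the pairs $(\g,\l)$ for which convergence holds.

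We use the description of dynamical $r$-matrices by Dirac structures, and their generalization to a nonlinear Poisson base, both due to Liu and Xu~\cite{LX,LX2} (see also~\cite{Al}). The proof of uniqueness combines Moser's argument with the rescaling method of~\cite{BLM,BBLM}.

Section~\ref{s:dirac} sets up the Dirac structures. Section~\ref{s:gauge} enlarges the gauge group and defines $P_q$. The analytic model is built in section~\ref{s:model}, and the moduli space is described in section~\ref{s:moduli}. Section~\ref{s:conv} deals with convergence. Two technical proofs are placed in the appendices.

\section{Lie quasi-bialgebras and Dirac structures}\label{s:dirac}
\subsection{Notations}
Lie algebras are finite dimensional over $\KK=\mathbb R$ or $\CC$, and $G$ is a Lie group with Lie algebra $\g$. As in~\cite{PP}, $\ad_x^*$ is the transpose of $\ad_x$. The double $\dlie=\g\oplus\g^*$ contains $\g$ as a subalgebra and has the brackets
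\[
[x,\xi]=\varpi_x\xi-\ad_x^*\xi,\qquad
[\xi,\eta]=\la\eta,\varpi_\bullet\xi\ra+\la\xi\otimes\eta\otimes1,\varphi\ra .
\]
Its invariant form is $(x+\xi,y+\eta)=\la\xi,y\ra+\la\eta,x\ra$. We view $a\wedge b\in\wedge^2\g$ as the map $\xi\mapsto\la\xi,a\ra b-\la\xi,b\ra a$. For $\t\in\wedge^2\g$ put
\[
\varpi^\t_x=\varpi_x+\ad_x\t+\t\ad_x^*,\qquad
\varphi^\t(\xi,\eta,\zeta)=\bigl([\xi+\t\xi,\eta+\t\eta],\zeta+\t\zeta\bigr).
\]
Then
\begin{equation}\label{e:twist}
[x,(1+\t)\xi]=\varpi_x^\t\xi-(1+\t)\ad_x^*\xi .
\end{equation}

Fix $q\in\l^*$, with stabilizer $\l_q$, and let $U$ be the germ of $\l^*$ at $q$. All maps and sections are germs on $U$, in one of three categories: formal, analytic, or (if $\KK=\mathbb R$) smooth. We write $\O$ for the ring of functions and $\I$ for its maximal ideal. An element $z\in\l$ is also a linear function on $U$, and it defines the vector field $z^\sharp\colon p\mapsto\ad_z^*p$, so that $z^\sharp(z')=[z,z']$. The Lie algebra $\l$ acts on $\O\otimes\wedge\g$ by $z\cdot y=z^\sharp(y)+\ad_zy$. This action commutes with the differential
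\[
\dd=\sum_a iz_a\wedge\frac{\partial}{\partial z_a},
\]
where $(z_a)$ is a basis of $\l$. Equations \eqref{A} and \eqref{B} read $\dd l=\varphi^l$ and $z^\sharp(l)+\varpi^l_z=0$.

\subsection{Lagrangian subalgebras}
For $\t\in\wedge^2\g$ set
\[
\k_\t=\{iz+\xi+\t\xi\mid z\in\l,\ \xi\in\g^*,\ i^*\xi=\ad_z^*q\}\subset\dlie .
\]
This is a lagrangian subspace with $\k_\t\cap\g=\l_q$. Such subspaces are classified by skew forms on $\l_q^\perp\subset\g^*$, and the form of $\k_\t$ is the restriction of $\t$ plus a fixed form. Hence $\t\mapsto\k_\t$ identifies them with $\wedge^2\g/(\l_q\wedge\g)=\wedge^2(\g/\l_q)$. We denote by $\L_q$ the closed subvariety of those which are subalgebras of $\dlie$.

\subsection{Dirac structures}
Consider the Courant algebroid~\cite{LWX} $\EE=TU\oplus\dlie\oplus T^*U$. For sections $e=v+X+\alpha$ and $e'=v'+X'+\alpha'$, the anchor of $e$ is $v$, and
\begin{align*}
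\la e,e'\ra&=\alpha(v')+\alpha'(v)+(X,X'),\\
\lb e,e'\rb&=[v,v']+\bigl([X,X']+v(X')-v'(X)\bigr)+\bigl(L_v\alpha'-\iota_{v'}d\alpha+(dX,X')\bigr).
\end{align*}
The operator $D_e=\lb e,\cdot\,\rb$ is a derivation of the bracket and of the pairing, and $D_{df}=0$. On a lagrangian subbundle $E$, the expression $\la\lb e,e'\rb,e''\ra$ is a skew tensor. One calls $E$ a \emph{Dirac structure} if this tensor vanishes.

Let $A=TU\oplus\g$. The lagrangian complements of $A$ are the subbundles $E(\pi,\theta,l)$ spanned by
\[
n_\alpha=\pi\alpha+\theta\alpha+\alpha\quad(\alpha\in T^*U),\qquad
f_\xi=-\theta^*\xi+l\xi+\xi\quad(\xi\in\g^*),
\]
where $\pi\colon T^*U\to TU$ is skew, $\theta\colon T^*U\to\g$, and $l\colon U\to\wedge^2\g$. For $g,h\in\O$ write $v_g=\pi\,dg$, $\theta_g=\theta\,dg$ and $\{g,h\}=v_g(h)$.

\begin{lem}\label{l:dirac}
The subbundle $E(\pi,\theta,l)$ is a Dirac structure if and only if $\pi$ is Poisson and the following hold, with $g,h$ running over a system of coordinates:
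\begin{gather}
\theta_{\{g,h\}}=[\theta_g,\theta_h]+v_g(\theta_h)-v_h(\theta_g),\label{e:1}\\
\varpi^l_{\theta_g}+v_g(l)+d\theta_g\circ\theta^*-\theta\circ(d\theta_g)^*=0,\label{e:2}\\
\Cycl_{(\xi,\eta,\zeta)}\la\zeta,dl(\theta^*\xi)\eta\ra=\varphi^l(\xi,\eta,\zeta).\label{e:3}
\end{gather}
\end{lem}
\begin{proof}
The bracket $\lb n_{dg},n_{dh}\rb$ has no component in $\g^*$, and its component in $T^*U$ is $d\{g,h\}$. So it lies in $E$ exactly when it equals $n_{d\{g,h\}}$, which means $[v_g,v_h]=v_{\{g,h\}}$ and \eqref{e:1}. By \eqref{e:twist}, $\la\lb n_{dg},f_\xi\rb,f_\eta\ra$ is the left side of \eqref{e:2} evaluated on $\xi,\eta$. Finally $\la\lb f_\xi,f_\eta\rb,f_\zeta\ra$ is the right side of \eqref{e:3} minus its left side.
\end{proof}

The \emph{linear pair} is given by $\pi_0\,dz=z^\sharp$ and $\theta_0\,dz=iz$. For this pair \eqref{e:1} holds, while \eqref{e:2} and \eqref{e:3} become \eqref{B} and \eqref{A}. Hence \emph{$l$ is a dynamical $\ell$-matrix if and only if $E_l=E(\pi_0,\theta_0,l)$ is a Dirac structure.}

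\begin{defn}
A Dirac structure $E=E(\pi,\theta,l)$ is \emph{admissible} if $(\pi,\theta)$ and $(\pi_0,\theta_0)$ have the same value at $q$. The \emph{isotropy} of a Dirac structure $E$ is
\[
\k(E)=\{X\in\dlie\mid X+\alpha\in E_q\text{ for some }\alpha\in T_q^*U\}.
\]
\end{defn}
If $E$ is admissible, its anchor is surjective and $\k(E)=\k_{l_q}$. We write $\k(l)$ for $\k(E_l)$.

\section{Gauge transformations}\label{s:gauge}
\subsection{Transformations which move the base}
A map $\sigma\colon U\to G$, with $\mu=\sigma^{-1}d\sigma$, acts on $\EE$ by
\begin{equation}\label{e:sigma}
v+X+\alpha\longmapsto v+\Ad_\sigma\bigl(X-\mu(v)\bigr)+\alpha+(\mu,X).
\end{equation}
Let $\UU$ be the group of transformations $\phi_*\circ\sigma$, where $\sigma_q=1$ and $\phi$ is a diffeomorphism of $U$ fixing $q$ and tangent to the identity. Its elements are the flows of the derivations $D_X$, for time-dependent $X$ in
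\[
\ulie=(\I^2\otimes\l^*)\oplus(\I\otimes\g)\subset\Gamma(A).
\]
They are automorphisms of $\EE$. They preserve $A$, $A\oplus T^*U$, and the isotropy of any Dirac structure.

The pair $(\pi,\theta)$ is encoded by $E\cap(A\oplus T^*U)$, so $\UU$ acts on pairs. Explicitly, $\phi$ acts by change of coordinates, and $\sigma$ fixes $\pi$ and sends $\theta$ to
\begin{equation}\label{e:theta}
\theta^\sigma=\Ad_\sigma\circ(\theta-\mu\circ\pi).
\end{equation}
We call a pair \emph{linearizable} if it lies in the orbit of $(\pi_0,\theta_0)$.

Let $\widetilde P$ be the stabilizer of $(\pi_0,\theta_0)$. It acts on dynamical $\ell$-matrices. Its elements with $\phi=\mathrm{id}$ form a normal subgroup $C$, defined by $z^\sharp(\sigma)\sigma^{-1}=\Ad_\sigma z-z$. This is the usual gauge group, and \eqref{e:sigma} gives its usual action~\cite{EV,ES,PP}.

\begin{thm}\label{th:unique}
In each of the three categories, two admissible Dirac structures lie in the same $\UU$-orbit if and only if they have the same isotropy.
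\end{thm}

The proof rests on the following variant of the splitting theorems of~\cite{BLM,BBLM}. Both statements are proved in appendix~\ref{a:moser}.

\begin{lem}\label{l:triv}
Let $E$ be admissible. Then $\k(E)\in\L_q$, and $E=\Psi(TU\oplus\k(E))$ for an automorphism $\Psi$ of $\EE$ which covers the identity and fixes $T^*U$ pointwise.
\end{lem}

Theorem~\ref{th:unique} has the following immediate consequence.

\begin{cor}\label{c:lin}
In each of the three categories:
\begin{enumerate}
\item Two dynamical $\ell$-matrices lie in the same $\widetilde P$-orbit if and only if they have the same isotropy.
\item Let $E(\pi,\theta,l)$ be admissible, with isotropy $\k$. There is a dynamical $\ell$-matrix with isotropy $\k$ if and only if $(\pi,\theta)$ is linearizable.
\end{enumerate}
\end{cor}

\subsection{The outer gauge group}
In this subsection we work in the formal category. The ideals $\ulie_k=(\I^{k+1}\otimes\l^*)\oplus(\I^k\otimes\g)$ make $\UU=\exp\ulie$ a pro-unipotent group; put $\UU_k=\exp\ulie_k$. The stabilizer of a subbundle is the exponential of its infinitesimal stabilizer.

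Let $n_z=z^\sharp+iz+dz$. For $X=v+\chi\in\ulie$ we have
\[
\lb X,n_z\rb=[v,z^\sharp]-z\cdot\chi+d(v(z)).
\]
Therefore $X$ lies in the Lie algebra $\widetilde\p$ of $\widetilde P$ if and only if
\begin{equation}\label{e:ptilde}
z\mapsto v(z)\text{ is a $1$-cocycle }\l\to\O,\qquad z\cdot\chi=-\dd(v(z))\quad(z\in\l).
\end{equation}
For $f\in\O$ put $X_f=\pi_0\,df+\dd f=n_{df}-df$, and let $\mathfrak i$ be the space of those $X_f$ which lie in $\ulie$. Since $D_{X_f}=D_{n_{df}}$, we have $\mathfrak i\subset\widetilde\p$, and $\mathfrak i$ stabilizes every Dirac structure $E_l$. The space $\mathfrak i$ is closed, by linear compactness. It is an ideal, because $\lb X,X_f\rb=X_{v(f)}$ for $X=v+\chi\in\widetilde\p$.

\begin{defn}
The \emph{outer gauge group} is $P_q=\widetilde P/(C\cdot\exp\mathfrak i)$.
\end{defn}
It is pro-unipotent, and its definition involves only $\g$, $\l$ and $q$.

\begin{prop}\label{p:lie}
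The Lie algebra of $P_0$ is $\prod_{n\ge2}\p_n$, where $\p_n$ is the kernel of the map $H^1(\l,S^n\l)\to H^1(\l,S^{n-1}\l\otimes\g)$ induced by $\dd$.
\end{prop}
\begin{proof}
For $q=0$ the conditions \eqref{e:ptilde} are homogeneous. The map $v+\chi\mapsto v$ identifies $\widetilde\p/\operatorname{Lie}C$ with the cocycles $v$ of order at least $2$ such that $\dd v$ is a coboundary. Moreover $\mathfrak i=\{X_f\mid f\in\I^2\}$, and $X_f$ is sent to the coboundary $z\mapsto-z\cdot f$.
\end{proof}

\begin{prop}\label{p:stab}
The stabilizer in $\UU$ of the Dirac structure $E_l$ of a formal dynamical $\ell$-matrix is $\exp\mathfrak i$.
\end{prop}
\begin{proof}
Let $X\in\ulie$ stabilize $E_l$. With $\Psi$ as in Lemma~\ref{l:triv}, the section $\Psi^{-1}X=v+Y+\alpha$ stabilizes $TU\oplus\k(l)$. Its bracket with a constant vector field $\gamma$ is $[v,\gamma]-\gamma(Y)-\iota_\gamma d\alpha$. Hence $dY$ takes values in $\k(l)$, and $\alpha=-df$ for some $f\in\O$. Since $X$ vanishes at $q$, so does $Y$, and thus $Y$ takes values in $\k(l)$. It follows that $X+df=\Psi(v+Y)$ is a section of $E_l$. As $X\in\Gamma(A)$, this section is $n_{df}$, so $X=X_f$.
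\end{proof}

\section{Canonical Dirac structure associated with a lagrangian subalgebra}\label{s:model}
Fix a linear map $s\colon\l^*\to\g^*$ with $i^*s=\mathrm{id}$. No equivariance is required of $s$.

\begin{thm}\label{th:model}
Let $\t\in\wedge^2\g$ be such that $\k_\t\in\L_q$. Put $S=(1+\t)s\colon\l^*\to\dlie$ and $a=\ad^\dlie_{S(p-q)}$. The vectors
\begin{equation}\label{e:model}
v+\Bigl(e^ak-\frac{e^a-1}{a}Sv\Bigr)+\Bigl(S\,\cdot\,,\ \frac{e^a-1}{a}k-\frac{e^a-1-a}{a^2}Sv\Bigr),
\qquad v\in\l^*,\ k\in\k_\t,
\end{equation}
form an analytic admissible Dirac structure $E^\t=E(\pi^\t,\theta^\t,l^\t)$, with $l^\t_q=\t$. The Taylor coefficients of $(\pi^\t,\theta^\t,l^\t)$ at $q$ are polynomial in $\t$.
\end{thm}
\begin{proof}
The section $c\colon p\mapsto S(p-q)$ has zero anchor, so $D_c$ is the bundle endomorphism
\[
v+X+\alpha\longmapsto(aX-Sv)+(S\,\cdot\,,X).
\]
The vector \eqref{e:model} is $\exp(D_c)(v+k)$. Thus $E^\t$ is the image of the Dirac structure $TU\oplus\k_\t$ by an automorphism of $\EE$.

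Write $k=iz+(1+\t)\xi$ with $i^*\xi=\ad_z^*q$. At $p=q$ we have $a=0$, and the image of $1+\t$ is isotropic, so \eqref{e:model} equals $v-Sv+k+dz$. This is $n_z+f_{\xi-sv}$ for the triple $(\pi_0(q),\theta_0(q),\t)$. The component $(\xi-sv)+dz\in\g^*\oplus T_q^*U$ is an invertible linear function of $(v,z,\xi)$, independent of $\t$. Hence $E^\t$ is a complement of $A$ near $q$, with the stated fibre at $q$. The triple is obtained by inverting the component of \eqref{e:model} in $\g^*\oplus T^*U$. The constant term of this component does not depend on $\t$, which gives the last assertion.
\end{proof}

\section{The moduli space of dynamical $\ell$-matrices}\label{s:moduli}
Let $\M_q$ be the set of formal dynamical $\ell$-matrices at $q$, modulo the gauge group $C$. We now state our main result.

\begin{thm}\label{th:main}
Let $\G$ be any Lie quasi-bialgebra, $\l\subset\g$ any subalgebra, and $q\in\l^*$. Consider the map $\M_q\to\L_q$, $l\mapsto\k(l)$.
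\begin{enumerate}
\item Its image $\V_q$ consists of the $\k_\t$ for which $(\pi^\t,\theta^\t)$ is formally linearizable. It is Zariski closed in $\L_q$.
\item The group $P_q$ acts freely on $\M_q$, and its orbits are the non-empty fibres of the map.
\end{enumerate}
In particular, the choice of one class in each fibre yields a bijection $\M_q\simeq\V_q\times P_q$. If $\M_q$ is not empty, the map is injective if and only if $P_q$ is trivial.
\end{thm}
\begin{proof}
(2) The group $\exp\mathfrak i$ fixes every solution and $C$ is normal, so the action of $\widetilde P$ descends to an action of $P_q$ on $\M_q$. Its orbits are the fibres, by Corollary~\ref{c:lin}. If $g\in\widetilde P$ fixes the class of $l$, then $\sigma^{-1}g$ stabilizes $E_l$ for some $\sigma\in C$. By Proposition~\ref{p:stab}, $g\in C\cdot\exp\mathfrak i$.

(1) The description of $\V_q$ follows from Corollary~\ref{c:lin} and Theorem~\ref{th:model}. To see that it is closed, let $\t$ range over a complement of $\l_q\wedge\g$ in $\wedge^2\g$. The group $\UU$ acts on the vector space of $k$-jets of pairs through the unipotent algebraic group $\UU/\UU_{k+2}$. Orbits of unipotent groups on affine varieties are closed~\cite{R}. (Over $\mathbb R$, the real points of such an orbit form a single real orbit, since torsors under unipotent groups are trivial.) By Theorem~\ref{th:model}, the set $\V^{(k)}$ of those $\k_\t$ for which the $k$-jet of $(\pi^\t,\theta^\t)$ is linearizable is therefore closed.

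It remains to show that $\bigcap_k\V^{(k)}\subset\V_q$. Take $\k_\t$ in the intersection, and let $Z_k\subset\UU$ be the set of elements which linearize the $k$-jet. The $Z_k$ are non-empty and decreasing, and $Z_k$ is a coset of a closed subgroup containing $\UU_{k+2}$. For fixed $m$, their images in $\UU/\UU_m$ are decreasing cosets of connected subgroups, so they stabilize. The stable images form a projective system with surjective maps. A point of its limit lies in every $Z_k$, and so linearizes $(\pi^\t,\theta^\t)$.
\end{proof}

By noetherianity, $\V_q=\V^{(k)}$ for some $k$ depending on $(\G,\l,q)$. Our first corollary extends the uniqueness theorem of~\cite{ES} to other base points.

\begin{cor}
If $\l_q$ has an $\l_q$-invariant complement $\m$ in $\g$, then $P_q$ is trivial and $\M_q\simeq\V_q$.
\end{cor}
\begin{proof}
The affine subspace $\Sigma=q+(\l\cap\m)^\perp$ of $\l^*$ is $\l_q$-stable and complementary to the coadjoint orbit at $q$. So the $\l$-module $\O$ is coinduced from the $\l_q$-module $\O_\Sigma$ of formal functions on $\Sigma$. By Shapiro's lemma, restriction gives $H^\bullet(\l,\O)\simeq H^\bullet(\l_q,\O_\Sigma)$.

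Let $X=v+\chi\in\widetilde\p$. The $\l_q$-component of $\chi|_\Sigma$ is a $1$-form $\beta$ on $\Sigma$ vanishing at $q$. By \eqref{e:ptilde}, $z\cdot\beta=-d(v(z)|_\Sigma)$ for $z\in\l_q$. Integrating $\beta$ along rays from $q$ gives $f\in\O_\Sigma$, of order at least $2$, with $z\cdot f=-v(z)|_\Sigma$. Shapiro's lemma in degrees $1$ and $0$ provides $F\in\O$ with $v=\pi_0\,dF$ and $F|_\Sigma=f$. The differential $d_qF$ vanishes on $\Sigma$, and also on the orbit since $v(q)=0$. Hence $X_F\in\mathfrak i$ and $X-X_F\in\operatorname{Lie}C$.
\end{proof}

In the next statement, the existence assertion and the formal equivalence are due to Pujol~\cite{P} (and to~\cite{PP} in the compatible case).

\begin{cor}\label{c:red}
Let $q=0$, $\g=\l\oplus\m$ with $[\l,\m]\subset\m$, and $\varpi_\l=0$. Then every point of $\L_0$ is the isotropy of an analytic dynamical $\ell$-matrix. In each of the three categories, two dynamical $\ell$-matrices with the same isotropy are gauge equivalent.
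\end{cor}
\begin{proof}
Take $s$ with image $\m^\perp$, and write the given point as $\k_\t$ with $\t\in\wedge^2\m$. Since $\k_\t$ is a subalgebra containing $\l$, \eqref{e:twist} shows that $\t$ is $\l$-invariant, so $\varpi^\t_\l=0$. For $c(p)=(1+\t)sp$, \eqref{e:twist} then gives $D_c(z^\sharp+iz)=dz$. Hence $E^\t$ contains $\exp(D_c)(z^\sharp+iz)=n_z$ for all $z\in\l$, which means that $(\pi^\t,\theta^\t)=(\pi_0,\theta_0)$. The second assertion is proved at the end of appendix~\ref{a:moser}.
\end{proof}

In this situation $E^\t$ also contains the vector $p-(1+\t)sp$, which is \eqref{e:model} for $v=p$ and $k=0$. For $\t=0$ this says $l^0_psp=0$, which is the property characterizing $l^{can}$ in~\cite{P}.

\begin{exmp}
Let $\l$ be abelian, and let $\h\subset\mathfrak{gl}(\l)$ be the image of its normalizer in $\g$. Condition \eqref{e:ptilde} reads $[\chi,z]=\dd(v(z))$. So $\p_n$ is the space of homogeneous vector fields of degree $n$ whose Jacobian $z\mapsto d(v(z))$ takes values in $\h$. This is the classical $(n-1)$-st prolongation of $\h$ (see~\cite{K}). The fibre met in~\cite{EN} is thus the model for all fibres and all $\G$.

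Take $\g=\h\ltimes\KK^d$ and $\l=\KK^d$. For $\h=\mathfrak{gl}_1$, which is Xu's example, $P_0$ is the group of formal diffeomorphisms of the line tangent to the identity. For $\h=\mathfrak{co}_d$ with $d\ge3$, $P_0\simeq\KK^d$. For $\h=\mathfrak{so}_d$ with $d\ge2$, $P_0$ is trivial, although $\l$ has no invariant complement.
\end{exmp}

\section{Convergence and divergence}\label{s:conv}
\subsection{Abelian subalgebras}
\begin{thm}\label{th:abelian}
Let $\l$ be abelian. Every formal dynamical $\ell$-matrix agrees, to any prescribed order, with a convergent one. In particular, every point of $\V_q$ is the isotropy of an analytic solution.
\end{thm}
The proof is given in appendix~\ref{a:abelian}.

\subsection{A family with small divisors}
Let $\KK=\CC$. Let $W_1$ have basis $e_1,e_2,e_3$ and $W_2$ have basis $e_4,e_5$, with dual bases $(e^j)$. Put $V_i=\CC\oplus W_i\oplus\CC$. The strictly upper triangular block matrices on $V_i$ form a Heisenberg algebra $W_i^*\oplus W_i\oplus\CC Z_i$, in which $[\omega,w]=\la\omega,w\ra Z_i$ and $Z_i$ has rank one. We take
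\[
\g=\mathfrak{sl}(V_1\oplus V_2)=\mathfrak{sl}_9,\qquad\varpi=0,\qquad\varphi=0,\qquad q=0,\qquad\t=e^2\wedge e_3 .
\]
For $\lambda\in\CC\setminus\{0,1\}$ define
\[
a_1=e^1-e^4,\quad b_1=e_1+e_4,\quad a_2(u)=e^3+ue^2-e^5,\quad b_2(u)=e_2+(\lambda+u)e_3+e_5 .
\]
The only non-zero brackets among these elements are
\begin{equation}\label{e:ab}
[a_1,b_1]=Z_1-Z_2,\qquad[a_2(u),b_2(u)]=(\lambda+2u)Z_1-Z_2 .
\end{equation}
Let $\l=\l_\lambda$ be the subalgebra with basis $a_1,a_2(0),b_1,b_2(0),Z_1,Z_2$. The corresponding coordinates on $\l^*$ are denoted by $x_1,x_2,y_1,y_2,u_1,u_2$.

An irrational real number is a \emph{Brjuno number} if the denominators $d_k$ of its continued fraction convergents satisfy $\sum_k(\log d_{k+1})/d_k<\infty$.

\begin{thm}\label{th:brjuno}
We have $\k_\t\in\L_0$. Consider dynamical $r$-matrices for $(\g,\l_\lambda)$ with isotropy $\k_\t$, that is, with $r_0\equiv\t$ modulo $\l_\lambda\wedge\g$.
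\begin{enumerate}
\item A formal one exists if and only if $\lambda$ is not a root of unity.
\item A convergent one exists if and only if $|\lambda|\ne1$, or $\lambda=e^{2\pi\sqrt{-1}\alpha}$ with $\alpha$ a Brjuno number.
\item If $\lambda$ is a primitive $n$-th root of unity, then \eqref{A} and \eqref{B} can still be solved, with this initial condition, modulo terms of degree $\ge n-1$.
\end{enumerate}
\end{thm}

So if $\alpha$ is irrational and not a Brjuno number, formal solutions with isotropy $\k_\t$ exist and all of them diverge. The proof uses two lemmas. Put $f(u)=\lambda u+u^2$. Define $\pi$ by
\[
\{x_1,y_1\}=u_1-u_2,\qquad\{x_2,y_2\}=f(u_1)-u_2,
\]
all other brackets of coordinates being zero. Define $\theta$ by
\[
\theta\,dx_j=a_j,\qquad\theta\,dy_j=b_j,\qquad\theta\,du_i=Z_i,
\]
where $a_2$ and $b_2$ are evaluated at $u_1$.

\begin{lem}\label{l:ex1}
$E(\pi,\theta,\t)$ is an admissible Dirac structure.
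\end{lem}
\begin{proof}
We check the conditions of Lemma~\ref{l:dirac}. The coefficients of $\pi$ and $\theta$ depend only on the Casimir functions $u_1,u_2$. So $\pi$ is Poisson and \eqref{e:1} reduces to \eqref{e:ab}. Equation \eqref{e:3} holds since $\t$ is constant and $[e^2,e_3]=0$. Equation \eqref{e:2} reads
\[
[\theta_g,e^2]\wedge e_3+e^2\wedge[\theta_g,e_3]+Z_1\wedge\partial_{u_1}\theta_g=0 .
\]
For $g=x_2$ the left side is $e^2\wedge Z_1+Z_1\wedge e^2=0$. For $g=y_2$ it is $-Z_1\wedge e_3+Z_1\wedge e_3=0$. For the other coordinates each term vanishes. Finally $(\pi,\theta)$ and $(\pi_0,\theta_0)$ agree at $0$.
\end{proof}

\begin{lem}\label{l:ex2}
In the formal and in the analytic category, $(\pi,\theta)$ is linearizable if and only if there is a series $h(u)=u+O(u^2)$ of that category with $h\circ f=\lambda h$.
\end{lem}
\begin{proof}
Linearizing the pair means finding coordinates $\tilde x_j,\tilde y_j,\tilde u_i$, tangent to the given ones, and a map $\sigma$ with $\sigma_0=1$, with two properties. The brackets of the new coordinates are those of $\l$, and $\theta^\sigma$ sends their differentials to the chosen basis of $\l$.

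\emph{Necessity.} The $\tilde u_i$ are Casimir functions, so they depend only on $u_1,u_2$. By \eqref{e:theta}, the matrix
\[
\theta\,d\tilde u_i=(\partial_{u_1}\tilde u_i)Z_1+(\partial_{u_2}\tilde u_i)Z_2
\]
is conjugate to $Z_i$. Its $2\times2$ minors vanish, so $\partial_{u_1}\tilde u_i\cdot\partial_{u_2}\tilde u_i=0$. As $\partial_{u_i}\tilde u_i(0)=1$, we get $\tilde u_i=h_i(u_i)$ with $h_i(u)=u+O(u^2)$.

The ideal generated by the coefficients of $\pi\wedge\pi$ does not depend on the coordinates. Hence
\[
(u_1-u_2)\bigl(f(u_1)-u_2\bigr)\qquad\text{and}\qquad\bigl(h_1(u_1)-h_2(u_2)\bigr)\bigl(\lambda h_1(u_1)-h_2(u_2)\bigr)
\]
differ by a unit. All four factors are irreducible. Since $\lambda\ne1$, their linear parts show that the two first factors are associated, and so are the two second ones. The first relation gives $h_1=h_2$, and the second then gives $h_1\circ f=\lambda h_1$.

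\emph{Sufficiency.} Put $\tilde u_i=h(u_i)$, $\tilde x_j=x_j$ and $\tilde y_j=m_jy_j$, where
\[
m_1=\frac{h(u_1)-h(u_2)}{u_1-u_2},\qquad m_2=\frac{h(f(u_1))-h(u_2)}{f(u_1)-u_2}.
\]
Then $m_j(0)=1$ and $\{\tilde x_j,\tilde y_j\}=\lambda_j\tilde u_1-\tilde u_2$, where $\lambda_1=1$ and $\lambda_2=\lambda$. The other brackets vanish, so $\pi$ is linear in the new coordinates. Moreover
\[
\theta\,d\tilde u_i=h'(u_i)Z_i,\qquad\theta\,d\tilde x_j=a_j,\qquad
\theta\,d\tilde y_j=m_jb_j+y_j\sum_i(\partial_{u_i}m_j)Z_i .
\]

We first remove the last sum. The components of $b_1,b_2$ in each $W_i$ are linearly independent. So there are functions $\eta_j(u_1,u_2)$, with values in $W_1^*\oplus W_2^*$, such that
\[
[\eta_j,m_kb_k]=-\delta_{jk}\sum_i(\partial_{u_i}m_j)Z_i .
\]
For $\sigma=\exp(y_1\eta_1+y_2\eta_2)$, formula \eqref{e:theta} gives
\[
\theta^\sigma d\tilde u_i=h'(u_i)Z_i,\qquad
\theta^\sigma d\tilde x_j=a_j-\{x_j,y_j\}\eta_j=:a_j',\qquad
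\theta^\sigma d\tilde y_j=m_jb_j .
\]
These depend only on $u_1,u_2$. Equation \eqref{e:1} for the transformed Dirac structure therefore gives
\[
[a_j',m_kb_k]=\delta_{jk}\bigl(\lambda_jh'(u_1)Z_1-h'(u_2)Z_2\bigr).
\]

A map to $G$ which depends only on $u_1,u_2$ acts on $\theta$ by conjugation. We may take it in $GL_9$ and normalize its determinant afterwards. Conjugate by the matrix which multiplies the last line of $V_i$ by $h'(u_i)$, for $i=1,2$. This turns $h'(u_i)Z_i$ into $Z_i$, fixes $a'_j$, and turns $m_kb_k$ into some $b_k'\in W_1\oplus W_2$. The pairings of the $a_j'$ with the $b_k'$ are now constant and invertible: their matrix is $\operatorname{diag}(1,\lambda)$ on $W_1$ and $\operatorname{diag}(-1,-1)$ on $W_2$.

Hence $W_i$ is the direct sum of the span of the components of $b_1',b_2'$ and of the common kernel of $a_1',a_2'$. Choose $g_i(u_1,u_2)\in GL(W_i)$, with $g_i(0)=1$, which carries these two components and this kernel to their values at the origin. Since the pairings are constant, $g_i$ also carries the components of $a_1',a_2'$ to their values at the origin. Conjugation by $(g_1,g_2)$ completes the linearization.
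\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:brjuno}]
Lemmas~\ref{l:ex1} and~\ref{l:triv} give $\k_\t\in\L_0$. By Corollary~\ref{c:lin} and Lemma~\ref{l:ex2}, a formal (resp.\ convergent) solution exists exactly when $h\circ f=\lambda h$ has a formal (resp.\ convergent) solution $h=u+O(u^2)$.

The coefficient of $u^k$ in $h$ is obtained from the previous ones by dividing by $\lambda^k-\lambda$. So $h$ exists formally if $\lambda$ is not a root of unity. If $\lambda^n=1$ and $h$ existed, the $n$-th iterate of $f$ would be the identity, whereas it has degree $2^n$. This proves (1).

The series $h$ converges if $|\lambda|\ne1$, by Koenigs' theorem. For $\lambda=e^{2\pi\sqrt{-1}\alpha}$ with $\alpha$ irrational, the theorem of Brjuno and Yoccoz~\cite{Y} states that $\lambda u+u^2$ is analytically linearizable at $0$ if and only if $\alpha$ is a Brjuno number. This proves (2).

For (3), there is a polynomial $h$ with $h\circ f\equiv\lambda h$ modulo $u^{n+1}$. With this $h$, the construction of Lemma~\ref{l:ex2} produces linear brackets modulo $\I^{n+1}$ and constant pairings modulo $\I^n$. It thus transforms $E(\pi,\theta,\t)$ into an admissible Dirac structure with isotropy $\k_\t$ whose pair is linear modulo $\I^n$. By \eqref{e:2} and \eqref{e:3}, its third component satisfies \eqref{A} and \eqref{B} modulo $\I^{n-1}$.
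\end{proof}

\appendix
\section{Proof of Lemma~\ref{l:triv} and Theorem~\ref{th:unique}}\label{a:moser}
The arguments below apply to the three categories. In the formal one, all families have polynomial coefficients in the parameters, and the flows are solved order by order. Indeed, give weight $1$ to the coordinates centred at $q$ and to their differentials, weight $-1$ to constant vector fields, and weight $0$ to $\dlie$. Then every derivation that we integrate raises the weight.

We use the following standard fact. The flow of a time-dependent derivation $D_{b_\tau}$ carries $E_0$ to $E_\tau$ if and only if $\partial_\tau e_\tau-\lb b_\tau,e_\tau\rb\in\Gamma(E_\tau)$ for every family of sections $e_\tau\in\Gamma(E_\tau)$. It is enough to check this on a frame.

\begin{proof}[Proof of Lemma~\ref{l:triv}]
Let $E=E(\pi,\theta,l)$ and $\k=\k(E)$. Let $s$ be as in section~\ref{s:model}, and put $S=(1+l)s(\theta^*s)^{-1}$, a function on $U$ with values in $\operatorname{Hom}(\l^*,\dlie)$. Then $E$ has a frame consisting of sections $\gamma-S\gamma$, with $\gamma$ in a basis of $\l^*$, and of sections $K_j+\beta_j$ of $\dlie\oplus T^*U$. The $K_j(q)$ form a basis of $\k$, since $E_q\cap T_q^*U=0$.

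Let $\kappa_\tau(p)=q+\tau(p-q)$. For $0<\tau\le1$ the Dirac structure $E_\tau=\kappa_\tau^*E$ has the frame
\[
\gamma-\tau(S\circ\kappa_\tau)\gamma,\qquad K_j\circ\kappa_\tau+\tau\,\beta_j\circ\kappa_\tau ,
\]
where $\beta_j$ is regarded as an $\l$-valued function. This frame extends to $\tau=0$, where it spans $E_0=TU\oplus\k$. By continuity $E_0$ is a Dirac structure, so $\k$ is a subalgebra.

Let $\mathcal E$ be the Euler vector field centred at $q$, and set
\begin{equation}\label{e:c}
c_\tau(p)=S_{\kappa_\tau(p)}(p-q)\in\dlie .
\end{equation}
Then $\mathcal E-\tau c_\tau$ is a section of $E_\tau$. For $e\in\Gamma(E)$ and $\tau>0$ we get
\[
\partial_\tau\kappa_\tau^*e=\tau^{-1}\lb\mathcal E,\kappa_\tau^*e\rb\equiv\lb c_\tau,\kappa_\tau^*e\rb\mod\Gamma(E_\tau).
\]
The criterion above thus holds for $\tau>0$, and at $\tau=0$ by continuity. So the solution of $\partial_\tau\Psi_\tau=D_{c_\tau}\Psi_\tau$, $\Psi_0=1$, carries $E_0$ to $E_\tau$. This is a linear ordinary differential equation in each fibre, because $c_\tau$ has zero anchor, and $D_{c_\tau}$ vanishes on $T^*U$. We take $\Psi=\Psi_1$.
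\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
We know that $\UU$ preserves isotropy. Conversely, let $E=E(\pi,\theta,l)$ and $E'=E(\pi',\theta',l')$ be admissible with the same isotropy $\k$.

\emph{Step 1.} We have $l'_q-l_q=\sum_j iz_j\wedge w_j$ with $z_j\in\l_q$ and $w_j\in\g$. Let $\chi(p)=\sum_j\la p-q,z_j\ra w_j$ and $\sigma=e^\chi$. The differential $d\chi$ vanishes on $\ad_\l^*q$, so $\sigma E$ is admissible by \eqref{e:theta}. By \eqref{e:sigma}, $\sigma$ adds $d\chi(i^*\xi)+\sum_j\la\xi,w_j\ra dz_j$ to $f_\xi(q)$. Since $n_{z_j}(q)=iz_j+dz_j$, it changes $l_q$ into $l_q+\dd\chi=l'_q$. We may therefore assume that $E_q=E'_q$.

\emph{Step 2.} Define $c_\tau$ and $c'_\tau$ by \eqref{e:c} for $E$ and $E'$. Their difference vanishes to second order at $q$. For $\nu\in[0,1]$ let $\Psi_\tau^\nu$ be the flow of $D_{c^\nu_\tau}$, where $c_\tau^\nu=(1-\nu)c_\tau+\nu c'_\tau$. The Dirac structures $E^\nu=\Psi_1^\nu(TU\oplus\k)$ join $E$ to $E'$. The action of $D_c$ on the fibre at $q$ depends only on the $1$-jet of $c$. So all the $E^\nu$ have the same fibre at $q$, and they are complements of $A$ near $q$.

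Duhamel's formula gives $\partial_\nu\Psi_1^\nu=D_{b_\nu}\Psi_1^\nu$, with
\[
b_\nu=\int_0^1\Psi_1^\nu(\Psi_\tau^\nu)^{-1}(c'_\tau-c_\tau)\,d\tau .
\]
Write $b_\nu=X_\nu+e_\nu$ with $X_\nu\in\Gamma(A)$ and $e_\nu\in\Gamma(E^\nu)$. Both terms vanish to second order at $q$, so $X_\nu\in\ulie$. As $D_{e_\nu}$ preserves $\Gamma(E^\nu)$, the flow of $D_{X_\nu}$ carries $E$ to $E^\nu$. At time $1$ it is the required element of $\UU$.
\end{proof}

\begin{proof}[End of the proof of Corollary~\ref{c:red}]
We run the preceding proof for $E_l$ and $E_{l'}$, with the equivariant map $s$. By \eqref{B}, $l'_0-l_0$ is an invariant element of $\l\wedge\g=\wedge^2\l\oplus(\l\otimes\m)$. So in Step~1 we can take $\chi$ invariant, and then $\sigma\in C$.

In Step~2 we have $c_\tau(p)=(1+l_{\tau p})sp$. Hence $(c_\tau,iz)=\la p,z\ra$, and $[iz,c_\tau]+z^\sharp(c_\tau)=0$ by \eqref{B} and \eqref{e:twist}. The same identities hold for $c'_\tau$, and so for $c^\nu_\tau$. They give
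\[
\Psi_\tau^\nu(z^\sharp+iz)=z^\sharp+iz+\tau\,dz .
\]
Therefore $n_z\in\Gamma(E^\nu)$, and
\[
\la X_\nu,n_z\ra=\la b_\nu,n_z\ra=\int_0^1(c'_\tau-c_\tau,iz)\,d\tau=0 .
\]
This says that $X_\nu$ has zero anchor. Its flow at time $1$ is thus an element of $\widetilde P$ with $\phi=\mathrm{id}$, that is, a gauge transformation.
\end{proof}

\section{Proof of Theorem~\ref{th:abelian}}\label{a:abelian}
We may assume $q=0$, since for abelian $\l$ the equations are invariant under translation. We first show that the homogeneous terms of a formal solution $l$ can be adjusted freely.

\begin{lem}\label{l:adjust}
Let $k\ge1$, and let $w\in(S^k\l\otimes\wedge^2\g)^\l$ satisfy $\dd w=0$. Some element of $\widetilde P$ transforms $l$ into $l+w$ modulo $\I^{k+1}$.
\end{lem}
\begin{proof}
The complex $(S\l\otimes\wedge\g,\dd)$ is the polynomial de Rham complex of $\l^*$ tensored with $\wedge(\g/\l)$, so it is exact in positive polynomial degree. Write $w=\dd\chi$ with $\chi\in S^{k+1}\l\otimes\g$. For $z\in\l$ we have $\dd(z\cdot\chi)=0$, so $z\cdot\chi=-\dd(v(z))$ for a unique $v(z)\in S^{k+2}\l$. By uniqueness $v$ is a cocycle, and $X=v+\chi$ satisfies \eqref{e:ptilde}. Computing $\la\lb X,f_\xi\rb,f_\eta\ra$ shows that the flow of $X$ acts by $\dot l=\dd\chi+\varpi^l_\chi+v(l)$. The last two terms lie in $\I^{k+1}\otimes\wedge^2\g$.
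\end{proof}

The rest is a majorant argument in the style of Riquier. By \eqref{B}, the series $y=l-l_0$ takes values in $W=(\wedge^2\g)^\l$. Equation \eqref{A} reads $\dd y=R(y)$, where $R$ is a polynomial map of degree at most $2$.

Let $y^\nu$ be the components of $y$ in a basis of $W$. Let $F$ be the free module over $\KK[\partial_1,\dots,\partial_d]$, $d=\dim\l$, with basis $(\epsilon^\nu)$. We pair it with $W$-valued series by $\la\partial^\alpha\epsilon^\nu,y\ra=\partial^\alpha y^\nu(0)$. The components of the operator $\dd$ generate a graded submodule $M\subset F$. Fix a lexicographic monomial order and a homogeneous Gr\"obner basis $g_1,\dots,g_r$ of $M$. Write
\[
g_j=\mu_j-\sum_\mu c_{j\mu}\mu ,
\]
where $\mu_j$ is the leading monomial. Call a monomial \emph{standard} if it is divisible by no $\mu_j$.

In each degree, the standard monomials form a basis of $F/M$, which is dual to $\ker\dd$. Fix $K\ge1$ and apply Lemma~\ref{l:adjust} successively for $k=K+1,K+2,\dots$. We obtain a formal solution with the same $K$-jet, again denoted by $l_0+y$, such that $\la\mu,y\ra=0$ for every standard monomial $\mu$ of degree greater than $K$. We claim that it converges.

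On a finite set of monomials the order is induced by a weight. So we can choose positive numbers $|\partial^\alpha\epsilon^\nu|=\rho^\alpha r_\nu$ such that $\sum_\mu|c_{j\mu}|\,|\mu|\le\frac12|\mu_j|$ for all $j$. Put
\[
a_k=\max_{\deg\mu=k}\frac{|\la\mu,y\ra|}{|\mu|}.
\]
A non-standard monomial of degree $k$ has the form $\mu=\partial^\beta\mu_j$, and
\[
|\la\mu,y\ra|\le\tfrac12a_k|\mu|+|\la\partial^\beta g_j,y\ra| .
\]
Since $g_j\in M$ and $\dd y=R(y)$, the number $\la\partial^\beta g_j,y\ra$ is a linear combination of derivatives $\partial^{\beta+\gamma}$, of order $k-1$, of the components of $R(y)$ at $0$. The multi-indices $\gamma$ and the coefficients do not depend on $\beta$. Leibniz' rule then gives a constant $B$ such that
\[
a_k\le B\Bigl(a_{k-1}+\sum_{j=0}^{k-1}\binom{k-1}{j}a_ja_{k-1-j}\Bigr)\qquad(k>K).
\]
After increasing $B$ to account for $a_1,\dots,a_K$, induction shows that $\sum_ka_kx^k/k!$ is majorized by the analytic solution of $Y'=B(1+Y+Y^2)$, $Y(0)=0$. Hence $y$ converges, and Theorem~\ref{th:abelian} follows. \qed

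\begin{thebibliography}{99}
\bibitem{Al} D.~\'Alvarez, \emph{Lagrangian structures, $r$-matrices and Poisson brackets}, arXiv:2611.22832.
\bibitem{BBLM} F.~Bischoff, H.~Bursztyn, H.~Lima, E.~Meinrenken, \emph{Deformation spaces and normal forms around transversals}, Compos. Math. 156 (2020); arXiv:1807.11153.
\bibitem{BLM} H.~Bursztyn, H.~Lima, E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019); arXiv:1605.05386.
\bibitem{EN} P.~Etingof, D.~Nikshych, \emph{Vertex-IRF transformations and quantization of dynamical $r$-matrices}, Math. Res. Lett. 8 (2001); arXiv:math/0103079.
\bibitem{ES} P.~Etingof, O.~Schiffmann, \emph{On the moduli space of classical dynamical $r$-matrices}, Math. Res. Lett. 8 (2001); arXiv:math/0005282.
\bibitem{EV} P.~Etingof, A.~Varchenko, \emph{Geometry and classification of solutions of the classical dynamical Yang--Baxter equation}, Comm. Math. Phys. 192 (1998); arXiv:q-alg/9703040.
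\bibitem{F} G.~Felder, \emph{Conformal field theory and integrable systems associated to elliptic curves}, Proc. ICM Z\"urich 1994, Birkh\"auser, 1995.
\bibitem{KS} E.~Karolinsky, A.~Stolin, \emph{Classical dynamical $r$-matrices, Poisson homogeneous spaces, and Lagrangian subalgebras}, arXiv:math/0110319.
\bibitem{K} S.~Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.
\bibitem{LP} L.-C.~Li, S.~Parmentier, \emph{On dynamical Poisson groupoids I}, Mem. Amer. Math. Soc. 174 (2005); arXiv:math/0209212.
\bibitem{LWX} Z.-J.~Liu, A.~Weinstein, P.~Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. 45 (1997).
\bibitem{LX} Z.-J.~Liu, P.~Xu, \emph{Dirac structures and dynamical $r$-matrices}, Ann. Inst. Fourier 51 (2001); arXiv:math/9903119.
\bibitem{LX2} Z.-J.~Liu, P.~Xu, \emph{The local structure of Lie bialgebroids}, arXiv:math/0210104.
\bibitem{Lu} J.-H.~Lu, \emph{Classical dynamical $r$-matrices and homogeneous Poisson structures on $G/H$ and $K/T$}, Comm. Math. Phys. 212 (2000); arXiv:math/9909004.
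\bibitem{PP} S.~Parmentier, R.~Pujol, \emph{Quasi-bialgebras and dynamical $r$-matrices}, Adv. Math. 197 (2005); arXiv:math/0407382.
\bibitem{P} R.~Pujol, \emph{Bidynamical Poisson groupoids}, arXiv:math/0610379.
\bibitem{R} M.~Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. 101 (1961).
\bibitem{X} P.~Xu, \emph{Triangular dynamical $r$-matrices and quantization}, Adv. Math. 166 (2002); arXiv:math/0005006.
\bibitem{Y} J.-C.~Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque 231 (1995).
\end{thebibliography}
\end{document}
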